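\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Connected components of nodal Severi varieties and Zariski tuples of surfaces with the same code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deformation class of a nodal quartic surface is determined by its extended binary code. We show that this fails in every even degree $d\geq 6$. We construct $\lfloor (d+2)/4\rfloor$ nodal surfaces of degree $d$ which have isomorphic codes and pairwise different embedded topology in $\PP^3$. The first case is a pair of sextics with $40$ nodes.
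\end{abstract}

\section{Introduction}

A surface $X\subset\PP^3$ over $\CC$ is {\it nodal} if its only singularities are ordinary double points. The nodal surfaces of degree $d$ with exactly $\nu$ nodes form the {\it nodal Severi variety} $\mcF(d,\nu)$. The corresponding varieties of irreducible plane curves are irreducible \cite{harris}, but $\mcF(d,\nu)$ can be disconnected, and one would like to know what distinguishes its components.

The classical invariant is a binary code. Let $N$ be the set of nodes of $X$, let $\tX$ be the minimal resolution, let $E_p$ ($p\in N$) be the exceptional curves, and let $h$ be the hyperplane class. For even $d$, the {\it extended code} of $X$ is
\[
\mcK'(X):=\Big\{(w,\epsilon)\in\FF_2^{N}\times\FF_2 \;\Big|\; \sum_{p\in N}w(p)E_p+\epsilon h=0 \mbox{ in } H^2(\tX,\FF_2)\Big\}.
\]
The words with $\epsilon=0$ form the {\it strict code}, and their supports are the {\it even sets} of nodes. Two codes are {\it isomorphic} if a bijection of the nodes identifies them.

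Beauville \cite{beauville} used codes to bound the number of nodes of a quintic. Catanese \cite{catanese81} and Casnati--Catanese \cite{casnati-catanese} related even sets to contact surfaces and symmetric determinants. Endrass \cite{endrass} related them to divisors on the double cover of $\PP^3$ branched along $X$. For quartics the code is a complete invariant: by a theorem of Catanese \cite{catanese22}, the irreducible components of $\mcF(4,\nu)$ correspond bijectively to the isomorphism classes of their extended codes. This raises the following problem, which to our knowledge has remained open.
\begin{quote}
Do two nodal surfaces of the same degree with isomorphic extended codes always lie in the same connected component of the nodal Severi variety?
\end{quote}
We answer it negatively in every even degree that Catanese's theorem leaves. Odd degrees are not treated here.

The {\it embedded topology} of $X$ is the homeomorphism type of the pair $(\PP^3,X)$. By Thom's first isotopy lemma, it is constant on each connected component of $\mcF(d,\nu)$. Following the terminology for plane curves \cite{artal}, we say that surfaces in $\mcF(d,\nu)$ with pairwise different embedded topology form a {\it Zariski tuple}. There are therefore two things to do:
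\begin{enumerate}
\item Construct several nodal surfaces whose codes can be computed completely and agree.
\item Separate them by a topological invariant which the code does not determine.
\end{enumerate}

For the first, we prescribe the restriction of the equation to a smooth quadric $Q=\{q=0\}\cong\PP^1\times\PP^1$. Fix integers
\[
d=2m\geq 6,\qquad 1\leq c<\frac m2,\qquad 0\leq i\leq c,
\]
and take general forms on $Q$ with the following bidegrees:
\begin{equation}\label{eq:bidegrees}
u:(i,c),\qquad v:(2c-i,c),\qquad \alpha:(m-i,m-c),\qquad \beta:(m-2c+i,m-c).
\end{equation}
Let $s,g,t$ be forms on $\PP^3$ of degrees $2c$, $m$, $2m-2c$, general among those satisfying
\begin{equation}\label{eq:lifts}
s|_Q=uv,\qquad g|_Q=u\alpha-v\beta,\qquad t|_Q=\alpha\beta,
\end{equation}
and put
\[
X_i:\quad f:=g^2+4st=0.
\]

\begin{thm}\label{thm:main}
The surfaces $X_0,\dots,X_c$ belong to $\mcF(d,\nu)$, where $\nu=4(m-1)\big(m+c(m-c)\big)$. Their extended codes are isomorphic, and they form a Zariski tuple. In particular, for every even $d\geq 6$ there is a code which occurs on at least $\lfloor (d+2)/4\rfloor$ connected components of one nodal Severi variety $\mcF(d,\nu)$.
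\end{thm}

For $d=6$ we obtain two components of $\mcF(6,40)$. Several other invariants also fail to separate the $X_i$. They have the same defect, the fundamental groups of their complements are isomorphic, and the lattices $H^2(\tX_i,\ZZ)$ are isometric by maps that respect $h$ and the exceptional classes (Propositions~\ref{prop:defect} and~\ref{prop:same}).

For the second task we use the double cover of $\PP^3$ branched along $X_i$. The preimages of $Q$ and of $S:=\{s=0\}$ both split into two components, and the way these components meet depends on $i$. The use of split curves to distinguish plane curves goes back to Artal Bartolo and Tokunaga \cite{artal-tokunaga}, and the splitting type of a pair of curves is due to Bannai \cite{bannai}. In that setting the split curves are part of the given divisor. Here $Q$ and $S$ are only auxiliary, and a homeomorphism of $(\PP^3,X_i)$ need not respect them. We recover their splitting type from the local homology at the nodes.

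In Section~\ref{sec:construction} we determine the singularities of $X_i$. In Section~\ref{sec:codes} we compute its code by a monodromy argument. In Section~\ref{sec:splitting} we define the topological invariant, compute it, and finish the proof of Theorem~\ref{thm:main}. Section~\ref{sec:groups} treats the fundamental groups and the cohomology lattices.

\section{Construction of surfaces}\label{sec:construction}

In this section we make the word ``general'' precise and locate the nodes of $X_i$. We write $R_n$ for the space of forms of degree $n$ on $\PP^3$. Every form of bidegree $(n,n)$ on $Q$ lifts to $R_n$, so \eqref{eq:lifts} can be solved.

\subsection{The contact curves}

The bidegrees of $v,\alpha,\beta$ are very ample, and that of $u$ is base point free. We may therefore assume that the four curves defined by these forms are smooth and meet pairwise transversally, and that no three have a common point. Put
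\[
T:=\{u=v=0\},\qquad Z_+:=\{u=\beta=0\},\qquad Z_-:=\{v=\alpha=0\},\qquad Z:=Z_+\cup Z_-.
\]
From \eqref{eq:bidegrees} we get $|T|=2c^2$ and
\begin{equation}\label{eq:Z}
|Z_+|=im+c(m-2c)>0,\qquad |Z_-|=(2c-i)m+c(m-2c).
\end{equation}
Thus $|Z|=4c(m-c)$ is independent of $i$, whereas $|Z_-|-|Z_+|=2m(c-i)$.

When $(m,c,i)=(3,1,1)$, the forms $\alpha$ and $\beta$ both have bidegree $(2,2)$. In this case we also require that $\alpha/\beta$ take different values at the two points of $T$.

Fix a lift $a\in R_m$ of $u\alpha+v\beta$, and put
\[
C_Q:=\{q=a=0\},\qquad C_S:=\{s=g=0\}.
\]
By \eqref{eq:lifts}, we have $C_Q\cap S=C_S\cap Q=T\cup Z$ as sets.

\begin{lemma}\label{lem:smooth}
For general choices, the surface $S$ is smooth, the curves $C_Q$ and $C_S$ are smooth and irreducible, and $C_S$ is transversal to $Q$ at the points of $Z$.
\end{lemma}
\begin{proof}
As $\alpha$ and $\beta$ vary, the curves $u\alpha+v\beta=0$ form a linear system on $Q$ with base locus $T$. At a point of $T$ the differential is $\alpha\,du+\beta\,dv\neq0$. Hence $C_Q$ is smooth by Bertini's theorem.

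We may add any element of $qR_{2c-2}$ to $s$, so $S$ is smooth outside $Q$. It is smooth at the points of $Q\setminus T$ lying on it, because the curve $uv=0$ is smooth there. At a point of $T$ the differential $ds$ is a multiple of $dq$, and this multiple is non-zero for general $s$.

In the same way we may add any element of $qR_{m-2}$ to $g$, so $C_S$ is smooth outside $Q$. The restrictions of $(ds,dg)$ to the tangent plane of $Q$ are
\[
(v\,du,\ \alpha\,du-v\,d\beta)\ \mbox{ on }Z_+,\qquad
(u\,dv,\ u\,d\alpha-\beta\,dv)\ \mbox{ on }Z_-,\qquad
(0,\ \alpha\,du-\beta\,dv)\ \mbox{ on }T.
\]
The first two pairs are linearly independent, which gives smoothness and transversality on $Z$. On $T$ the differential $ds$ is a non-zero multiple of $dq$ and $dg$ is not a multiple of $dq$, so $C_S$ is smooth there too. Finally, a complete intersection curve is connected.
\end{proof}

\subsection{The nodes}

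We now fix all the data except $t$, and write
\[
t=t_0+qk,\qquad k\in R_e,\qquad e:=2m-2c-2\geq2.
\]
Since $(u\alpha-v\beta)^2+4uv\alpha\beta=(u\alpha+v\beta)^2$, the equation of $X_i$ has two expressions
\begin{equation}\label{eq:two}
f=g^2+4st=a^2+qb,\qquad b=b_0+4sk\in R_{2m-2},
\end{equation}
where $b_0$ does not depend on $k$.

\begin{prop}\label{prop:nodes}
For general $k$, the surface $X_i$ is nodal. Its set of nodes is $N=N_Q\cup N_S$, where
\[
N_Q:=\{q=a=b=0\}=N\cap Q,\qquad N_S:=\{s=g=t=0\}=N\cap S
\]
are reduced complete intersections with $N_Q\cap N_S=Z$. Moreover
\[
|N_Q|=4m(m-1),\qquad |N_S|=4cm(m-c),\qquad |N|=4(m-1)\big(m+c(m-c)\big).
\]
\end{prop}
\begin{proof}
We use the following local fact. Let $x,y,z$ be local coordinates, and consider a surface $x^2+y\varphi=0$ along the curve $x=y=0$. Its singular points on this curve are the zeros of $\varphi$. The quadratic part of the equation shows that such a point is a node exactly when the restriction of $\varphi$ to the curve has a simple zero there.

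Changing $k$ adds an arbitrary element of $qsR_e$ to $f$. By Bertini's theorem, $X_i$ is smooth outside $X_i\cap(Q\cup S)=C_Q\cup C_S$.

Consider the zeros of $t$ on $C_S$. Outside $Q$ they are simple by Bertini's theorem. On $T$ we have $t=\alpha\beta\neq0$. At a point of $Z$ the form $t$ vanishes, and $q$ is a local parameter of $C_S$ by Lemma~\ref{lem:smooth}. So the zero of $t_0+qk$ there is simple for general $k$. Hence the singular points of $X_i$ on $C_S$ are the points of $N_S$, and they are nodes.

Next consider the zeros of $b=b_0+4sk$ on $C_Q$. Outside $S$ they are simple by Bertini's theorem. We have just seen that $X_i$ is smooth on $T$ and has nodes on $Z$. By the local fact, $b$ does not vanish on $T$ and has simple zeros on $Z$. Hence the singular points of $X_i$ on $C_Q$ are the points of $N_Q$, and they are nodes. The cardinalities follow from B\'ezout's theorem and \eqref{eq:Z}.
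\end{proof}

From now on we write
\[
N=A\sqcup B\sqcup Z,\qquad A:=N_Q\setminus Z,\qquad B:=N_S\setminus Z.
\]
These three sets are non-empty, and their cardinalities do not depend on $i$.

\section{The codes}\label{sec:codes}

In this section we show that the two contact surfaces account for the whole code of $X_i$. The proof has three steps:
\begin{enumerate}
\item The sets $N_Q$ and $N_S$ are even.
\item Every word is constant on $B$. This follows from the monodromy in $k$.
\item Every word supported on $N_Q$ is constant on $N_Q$. This follows by smoothing the nodes in $B$.
\end{enumerate}
We first collect three standard facts. The first is the behaviour of codes under partial smoothing (cf.\ \cite{catanese22}).

\begin{lemma}\label{lem:smoothing}
Let $X$ be a nodal surface, and let $X'$ be a surface of the same degree sufficiently close to $X$, so that the nodes of $X'$ are identified with a subset $N'\subset N$. Then $\mcK'(X')$ consists of the words $(w,\epsilon)\in\mcK'(X)$ with $w$ supported on $N'$. Moreover $h$ is primitive in $H^2(\tX,\ZZ)$.
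\end{lemma}
\begin{proof}
The minimal resolution of a node is diffeomorphic to its Milnor fibre, by simultaneous resolution \cite{atiyah}. This gives an isometry $H^2(\tX,\ZZ)\cong H^2(\tX',\ZZ)$ that sends $h$ to $h$, and $E_p$ to $\pm E_p$ for $p\in N'$. The first assertion follows. For the second, take $X'$ smooth and apply the Lefschetz hyperplane theorem.
\end{proof}

In particular, the code is locally constant on $\mcF(d,\nu)$, and the monodromy of any family in $\mcF(d,\nu)$ preserves it.

\begin{lemma}\label{lem:two}
Suppose that the monodromy of a family in $\mcF(d,\nu)$ through $X$ contains the transposition of two nodes $p,p'$. Then $w(p)=w(p')$ for all $(w,\epsilon)\in\mcK'(X)$.
\end{lemma}
\begin{proof}
Suppose not. Adding $(w,\epsilon)$ to its image, we see that $D=\frac12(E_p+E_{p'})$ is an integral class. We have $D^2=-1$ and $D\cdot K_{\tX}=(d-4)\,D\cdot h=0$. This contradicts the congruence $D^2\equiv D\cdot K_{\tX}\pmod 2$.
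\end{proof}

The next lemma is the usual uniform position argument \cite[Chapter~III, \S1]{acgh}, with a second curve present.

\begin{lemma}\label{lem:monodromy}
Let $\Gamma\subset\PP^n$ be an irreducible curve which is not a line, and let $\Gamma'$ be either empty or an irreducible curve different from $\Gamma$. Let $U$ be a non-empty Zariski open set of hyperplanes transversal to $\Gamma\cup\Gamma'$, and let $\Pi\in U$. Then the monodromy group of $U$, acting on $\Pi\cap(\Gamma\cup\Gamma')$, contains the transposition of any two points of $\Pi\cap\Gamma$.
\end{lemma}
\begin{proof}
The group does not change if we enlarge $U$ to the set of all transversal hyperplanes. The triples $(p,p',\Pi)$ with $p\neq p'$ in $\Pi\cap\Gamma$ form an irreducible variety, so the group is doubly transitive on $\Pi\cap\Gamma$.

The dual variety $\Gamma^\vee$ is an irreducible hypersurface. Its general point is a hyperplane simply tangent to $\Gamma$ at one point and transversal to it elsewhere. By biduality, $\Gamma^\vee$ is neither the dual of $\Gamma'$ nor the dual of a point. So this hyperplane is transversal to $\Gamma'$ and avoids $\Gamma\cap\Gamma'$. A small loop around it exchanges two points on $\Gamma$ and fixes all the others. The conjugates of this transposition are the required ones.
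\end{proof}

Let $w_Q,w_S\in\FF_2^N$ be the characteristic functions of $N_Q$ and $N_S$.

\begin{prop}\label{prop:code}
The code $\mcK'(X_i)$ has basis $(w_Q,0)$, $(w_S,0)$. In particular, its isomorphism class does not depend on $i$.
\end{prop}
\begin{proof}
{\it Step 1.} The surfaces $Q$ and $S$ are smooth, and by \eqref{eq:two} they cut out $2C_Q$ and $2C_S$ on $X_i$. Writing a tilde for strict transforms, we obtain on $\tX_i$
\[
2h=2\widetilde C_Q+\sum_{p\in N_Q}E_p,\qquad 2c\,h=2\widetilde C_S+\sum_{p\in N_S}E_p.
\]
So $(w_Q,0)$ and $(w_S,0)$ are words of the code, and they are clearly independent.

{\it Step 2.} Let $\mu_1,\dots,\mu_n$ be a basis of $R_e$. Let $\Gamma,\Gamma'\subset\PP^n$ be the closures of the images of the embeddings
\[
[\,t_0/q:\mu_1:\dots:\mu_n\,]\colon C_S\setminus Q\to\PP^n,\qquad
[\,b_0/(4s):\mu_1:\dots:\mu_n\,]\colon C_Q\setminus S\to\PP^n.
\]
Forgetting the first coordinate maps them onto dense subsets of the Veronese images of $C_S$ and $C_Q$. Hence they are distinct irreducible curves, and $\Gamma$ is not a line.

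To $k=\sum k_j\mu_j$ we associate the hyperplane $x_0+\sum k_jx_j=0$. For $k$ in a dense Zariski open set, Proposition~\ref{prop:nodes} holds, and this hyperplane meets $\Gamma$ and $\Gamma'$ transversally in the images of $B$ and $A$, respectively. The nodes in $Z$ do not move with $k$. By Lemma~\ref{lem:monodromy}, the monodromy on $N$ contains the transposition of any two points of $B$. By Lemma~\ref{lem:two}, every word is constant on $B$.

{\it Step 3.} Let $(w,\epsilon)\in\mcK'(X_i)$. After adding $(w_S,0)$ if necessary, we may assume that $w$ is supported on $N_Q$. Consider the surfaces
\[
X':\ a^2+qb'=0,\qquad b'\in R_{2m-2}.
\]
By Bertini's theorem and the local fact in the proof of Proposition~\ref{prop:nodes}, a general $X'$ is nodal, and its nodes are the $4m(m-1)$ zeros of $b'$ on $C_Q$. If $b'$ is general and close to $b$, these nodes correspond to $N_Q$, so $(w,\epsilon)\in\mcK'(X')$ by Lemma~\ref{lem:smoothing}.

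Apply Lemma~\ref{lem:monodromy} to $C_Q$ embedded by $R_{2m-2}$, with $\Gamma'$ empty. Lemma~\ref{lem:two} then shows that $w$ is constant on $N_Q$. After adding $(w_Q,0)$ if necessary, we have $w=0$. Finally $\epsilon=0$, because $h$ is primitive.

Any bijection of nodes that respects the partition $N=A\sqcup B\sqcup Z$ is now an isomorphism between the codes of two of the surfaces $X_i$.
\end{proof}

\section{Splitting types}\label{sec:splitting}

In this section we attach to a nodal surface of even degree a sublattice of $\ZZ^N$ which depends only on the embedded topology. We then compute it for $X_i$.

\subsection{A lattice attached to the nodes}

Let $X=\{f=0\}$ be a nodal surface of degree $2m$, and let $Y$ be the double cover of $\PP^3$ given by $y^2=f$. The singular points of $Y$ are threefold nodes, one over each $p\in N$, and we denote them by the same letters.

Blowing up $p\in Y$ produces an exceptional quadric $F\cong\PP^1\times\PP^1$. Let $\ell_1,\ell_2$ be the classes of its two rulings. The link $L_p$ of $p$ is the circle bundle over $F$ with Euler class $-(\ell_1+\ell_2)$. By Poincar\'e duality and the Gysin sequence,
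\[
H_4(Y,Y\setminus\{p\};\ZZ)\cong H_3(L_p,\ZZ)\cong H^2(L_p,\ZZ)\cong(\ZZ\ell_1\oplus\ZZ\ell_2)/(\ell_1+\ell_2)\cong\ZZ.
\]
Let $D\subset Y$ be a smooth surface through $p$. Its strict transform meets $F$ transversally in the line $\PP(T_pD)$, and the local class of $D$ is the class of this line. It is therefore a generator. Two distinct lines on $F$ meet exactly when they belong to different rulings, so we obtain the following.

\begin{lemma}\label{lem:sign}
Let $D,D'\subset Y$ be smooth surfaces through $p$. Their local classes at $p$ are equal if $T_pD\cap T_pD'=0$, and opposite if $T_pD\cap T_pD'$ has dimension one.\qed
\end{lemma}

\begin{Def}
Let $\Lambda(X)$ be the image of
\[
H_4(Y,\ZZ)\longrightarrow\bigoplus_{p\in N}H_4(Y,Y\setminus\{p\};\ZZ)\cong\ZZ^N,
\]
with the restriction $\langle\ ,\ \rangle$ of the standard inner product of $\ZZ^N$. We write $\disc\Lambda(X)$ for its Gram determinant.
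\end{Def}

The inner product does not depend on the choice of generators of the local groups.

\begin{prop}\label{prop:invariant}
If $(\PP^3,X)$ and $(\PP^3,X')$ are homeomorphic, then $\Lambda(X)$ and $\Lambda(X')$ are isometric.
\end{prop}
\begin{proof}
The group $H_1(\PP^3\setminus X,\ZZ)$ is cyclic of order $\deg X$, so $\PP^3\setminus X$ has a unique connected double cover. The same holds for $X'$. Hence a homeomorphism of the pairs lifts to the unramified parts of $Y$ and $Y'$. The covering maps are proper and each branch point has one preimage, so the lift extends to a homeomorphism $Y\to Y'$.

The nodes are exactly the points with non-zero local homology in degree $4$, so this homeomorphism maps nodes to nodes. It induces a signed permutation $\ZZ^N\to\ZZ^{N'}$ that carries $\Lambda(X)$ onto $\Lambda(X')$.
\end{proof}

The {\it defect} of $X$ is $\delta(X):=h^1(\PP^3,\mcI_N(3m-4))$. A theorem of Clemens \cite{clemens} (see also \cite{cynk}) states that $b_4(Y)=1+\delta(X)$. The preimage of a plane avoiding $N$ is non-zero in $H_4(Y,\QQ)$ and has trivial local classes. Hence
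\begin{equation}\label{eq:rank}
\operatorname{rank}\Lambda(X)\leq\delta(X).
\end{equation}

\subsection{The split surfaces}

For $X=X_i$, the identity \eqref{eq:two} shows that the preimages of $Q$ and $S$ in $Y$ have the components
\[
Q^\pm:=\{q=0,\ y=\pm a\}\cong Q,\qquad S^\pm:=\{s=0,\ y=\pm g\}\cong S.
\]
On $Q^+$ we have $s=uv$, $y-g=2v\beta$ and $y+g=2u\alpha$. So $Q^+$ meets $S^+$ along the curve $v=0$ of degree $3c-i$, and meets $S^-$ along the curve $u=0$ of degree $c+i$. On a general plane, the sections of $Q$ and $S$ thus have splitting type $(c+i,3c-i)$ in the sense of \cite{bannai}.

Let $r_Q,r_S\in\Lambda(X_i)$ be the images of the classes of $Q^+$ and $S^+$. Their supports are $N_Q$ and $N_S$, and their non-zero entries are $\pm1$.

\begin{lemma}\label{lem:pairing}
We have $\langle r_Q,r_S\rangle=-2m(c-i)$.
\end{lemma}
\begin{proof}
Only the points of $Z$ contribute. The scheme $Q^+\cap S^+$ is defined on $Q^+$ by the ideal $(uv,v\beta)$, and its Zariski tangent space at $p$ is $T_pQ^+\cap T_pS^+$.

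At a point of $Z_+$ the form $v$ does not vanish. The ideal is then $(u,\beta)$, and the tangent space is zero. At a point of $Z_-$ the form $u$ does not vanish. The ideal is then $(v)$, and the tangent space has dimension one. By Lemma~\ref{lem:sign} and \eqref{eq:Z},
\[
\langle r_Q,r_S\rangle=|Z_+|-|Z_-|=-2m(c-i).\qedhere
\]
\end{proof}

\subsection{Computation of the lattice}

It remains to show that $r_Q$ and $r_S$ generate $\Lambda(X_i)$. We use the Cayley--Bacharach theorem in the following form \cite[Theorem~CB7]{egh}. Let $W=W'\sqcup W''\subset\PP^3$ be a finite reduced complete intersection of surfaces of degrees $d_1,d_2,d_3$, and put $\sigma=d_1+d_2+d_3-4$. Then
\begin{equation}\label{eq:CB}
h^1(\mcI_{W''}(\sigma-j))=h^0(\mcI_{W'}(j))-h^0(\mcI_W(j))\qquad(0\leq j\leq\sigma).
\end{equation}
For both $N_Q$ and $N_S$ we have $\sigma=3m-4$.

\begin{lemma}\label{lem:quadrics}
The space of quadratic forms vanishing on $Z$ is spanned by $q$ if $c\geq2$, and by $q$ and $s$ if $c=1$.
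\end{lemma}
\begin{proof}
Let $\varphi$ be a form of bidegree $(2,2)$ on $Q$ vanishing on $Z$. We must show that $\varphi=0$ if $c\geq2$, and that $\varphi$ is a multiple of $uv$ if $c=1$. The curve $v=0$ is irreducible of degree $3c-i$, and
\[
|Z_-|-2(3c-i)=(3c-i)(m-2)-2c^2\geq 2c(2c-1)-2c^2\geq0.
\]
The left-hand side is zero only for $(m,c,i)=(3,1,1)$.

Suppose first that it is positive. By B\'ezout's theorem $\varphi=v\varphi'$, where $\varphi'$ has bidegree $(2-2c+i,\,2-c)$ and vanishes on $Z_+\neq\emptyset$. If $c\geq2$, both entries of this bidegree are at most $0$, so $\varphi'=0$. If $c=1$, then $\varphi'$ has the same bidegree $(i,1)$ as the irreducible form $u$. Since $|Z_+|=im+m-2>2i$, it is a multiple of $u$.

Now let $(m,c,i)=(3,1,1)$. On the conic $u=0$, the form $\varphi$ vanishes at the four zeros of $\beta$, so $\varphi=\lambda\beta$ there for a constant $\lambda$. Likewise $\varphi=\lambda'\alpha$ on the conic $v=0$. Thus $\lambda\beta=\lambda'\alpha$ at both points of $T$. By our choice of $\alpha$ and $\beta$ this forces $\lambda=\lambda'=0$, and so $uv$ divides $\varphi$.
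\end{proof}

\begin{prop}\label{prop:defect}
We have $\delta(X_i)=2$ and $\Lambda(X_i)=\ZZ r_Q\oplus\ZZ r_S$. Consequently
\[
\disc\Lambda(X_i)=16\,c\,m^2(m-1)(m-c)-4m^2(c-i)^2.
\]
\end{prop}
\begin{proof}
Since $N\cap Q=N_Q$ and $N\setminus Q=B$, multiplication by $q$ gives an exact sequence
\[
0\longrightarrow\mcI_B(3m-6)\longrightarrow\mcI_N(3m-4)\longrightarrow\mcI_{N_Q/Q}(3m-4)\longrightarrow0.
\]
The last sheaf has the same $h^1$ as $\mcI_{N_Q}(3m-4)$. This equals $1$, by \eqref{eq:CB} with $W''=W=N_Q$ and $j=0$. For the first sheaf, \eqref{eq:CB} with $W=N_S$, $W'=Z$ and $j=2$ gives, together with Lemma~\ref{lem:quadrics},
\[
h^1(\mcI_B(3m-6))=h^0(\mcI_Z(2))-h^0(\mcI_{N_S}(2))\leq1.
\]
Hence $\delta(X_i)\leq2$. The vectors $r_Q$ and $r_S$ are independent, so by \eqref{eq:rank} the defect is $2$ and they span $\Lambda(X_i)\otimes\QQ$.

A combination $\lambda r_Q+\lambda' r_S$ has entries $\pm\lambda$ on $A$ and $\pm\lambda'$ on $B$. It lies in $\ZZ^N$ only if $\lambda,\lambda'\in\ZZ$. So $r_Q,r_S$ is a basis of $\Lambda(X_i)$. Its Gram determinant is $|N_Q|\,|N_S|-\langle r_Q,r_S\rangle^2$, and the formula follows from Proposition~\ref{prop:nodes} and Lemma~\ref{lem:pairing}.
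\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The surfaces lie in $\mcF(d,\nu)$ by Proposition~\ref{prop:nodes}, and their codes are isomorphic by Proposition~\ref{prop:code}. The numbers $\disc\Lambda(X_i)$, $0\leq i\leq c$, are pairwise different by Proposition~\ref{prop:defect}. Hence the $X_i$ form a Zariski tuple by Proposition~\ref{prop:invariant}, and they lie in different connected components. For the last assertion take $c=\lfloor(m-1)/2\rfloor$, so that $c+1=\lfloor(d+2)/4\rfloor$.
\end{proof}

\begin{rmk}
For $d=6$, both surfaces have $40$ nodes, and the non-zero words of their codes have weights $24$, $24$ and $32$. They differ as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $Q\cap S$ & splitting type & $(|Z_+|,|Z_-|)$ & $\disc\Lambda$\\
\hline
$X_0$ & a line and a twisted cubic & $(1,3)$ & $(1,7)$ & $540$\\
\hline
$X_1$ & two conics & $(2,2)$ & $(4,4)$ & $576$\\
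\hline
\end{tabular}
\end{center}
\end{rmk}

\section{Fundamental groups and cohomology lattices}\label{sec:groups}

We finish by showing that neither the fundamental group of the complement nor the lattice theory of the resolution separates the surfaces of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:same}
Let $0\leq i,j\leq c$.
\begin{enumerate}
\item[\rm(a)] The group $\pi_1(\PP^3\setminus X_i)$ is cyclic of order $d$.
\item[\rm(b)] There is an isometry $H^2(\tX_i,\ZZ)\to H^2(\tX_j,\ZZ)$ that sends $h$ to $h$ and the classes of the exceptional curves to the classes of the exceptional curves.
\end{enumerate}
\end{prop}
\begin{proof}
(a) A general plane section of $X_i$ is a smooth curve of degree $d$, and its complement in the plane has fundamental group $\ZZ/d\ZZ$. By Zariski's hyperplane section theorem \cite{zariski}, this is also the fundamental group of $\PP^3\setminus X_i$.

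(b) Let $M_i\subset H^2(\tX_i,\ZZ)$ be the saturation of the lattice spanned by $h$ and the $E_p$. If $\lambda h+\sum\lambda_pE_p\in M_i$, then intersecting with $E_p$ gives $2\lambda_p\in\ZZ$, and the primitivity of $h$ gives $2\lambda\in\ZZ$. So $M_i$ is determined by the extended code. Proposition~\ref{prop:code} therefore yields an isometry $M_i\cong M_j$ respecting $h$ and the exceptional classes. This lattice has signature $(1,\nu)$.

Since $K_{\tX_i}=(d-4)h$ is divisible by $2$, the lattices $H^2(\tX_i,\ZZ)$ are even and unimodular. They are all isometric to the lattice of a smooth surface of degree $d$. Its signature $(b_+,b_-)$ satisfies $1<b_+<b_-$, and its rank is $b_2=8m^3-16m^2+12m-2$. From $4c(m-c)\leq m^2-1$ we get $\nu\leq m^3+3m^2-5m+1$, and so
\[
b_2-2\nu-4\geq 6m^3-22m^2+22m-8>0\qquad(m\geq3).
\]
In particular $\nu<b_-$.

By \cite[Theorem~1.14.4]{nikulin}, a primitive embedding of a non-degenerate even lattice $M$ into an even unimodular lattice is unique up to isometry if the orthogonal complement is indefinite of rank at least $l+2$, where $l$ is the minimal number of generators of $M^*/M$. Here the complement is indefinite, $l\leq\nu+1$, and the rank of the complement is $b_2-\nu-1\geq\nu+3$. Hence the isometry $M_i\cong M_j$ extends.
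\end{proof}

\end{document}
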